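\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\X}{\mathscr X}
\newcommand{\Ap}{\mathscr A}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\mathbf k}
\newcommand{\Corps}{\mathfrak F}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Resolutions for parabolically induced representations]{Resolutions for parabolically induced representations of $p$-adic reductive groups}
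\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a nonarchimedean local field of residue characteristic $p$. We prove that the homology of the Schneider--Stuhler complex commutes with parabolic induction, at every level and over every coefficient ring. In particular this complex resolves the principal series of $G$, as Ollivier proved for ${\rm GL}_n$ at level $0$ and expected in general. It also resolves the generalized Steinberg representations and, in characteristic $p$, every subquotient of a principal series. For groups of rank one over a finite extension of $\Q_p$ other than $\Q_p$, it resolves no other irreducible admissible mod $p$ representation. This converse is false for ${\rm GL}_2(\Q_3)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a nonarchimedean local field $\Corps$ of residue characteristic $p$. Let $\X$ be its semisimple building, of dimension $d$. For each level $e\geq 0$, Schneider and Stuhler \cite{SS} attach to a facet $F$ of $\X$ a compact open pro-$p$ subgroup $U_F=U_F^{(e)}$. A smooth representation $V$ of $G$ over a commutative ring $R$ then gives a coefficient system $\underline V\colon F\mapsto V^{U_F}$ and an augmented complex of oriented chains
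\begin{equation}\label{complex}
0\longrightarrow C_d(\X,\underline V)\longrightarrow\cdots\longrightarrow C_0(\X,\underline V)\longrightarrow V\longrightarrow 0.
\end{equation}
We say that $V$ is \emph{resolved at level $e$} if \eqref{complex} is exact. A finitely generated complex representation is resolved at every sufficiently large level (\cite[Theorem II.3.1]{SS}). The theory extends to coefficients in which $p$ is invertible (\cite{Vig97}, \cite{MS}).

\medskip

When $p$ is not invertible, taking $U_F$-invariants is not exact, and \eqref{complex} can fail to be exact for a supercuspidal mod $p$ representation of ${\rm GL}_2(\Q_p)$ (\cite[Remark 3.2]{OS}). We refer to \cite{Koh} for a systematic study of coefficient systems in this setting. Ollivier \cite[Theorem 1.1]{Oll} proved that, over any field, the representation of ${\rm GL}_n(\Corps)$ induced from a tamely ramified character of the diagonal torus is resolved at level $0$. Her proof goes through the pro-$p$ Iwahori--Hecke algebra. It needs every facet to be conjugate to one having a fixed hyperspecial vertex in its closure, and she suggests that the result should nevertheless hold for other groups.

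Our first theorem confirms this. It computes the homology of \eqref{complex} for any parabolically induced representation, with no condition on the group, the ring, the level or the inducing representation.

\begin{theorem}\label{theoA}
Let $P=MN$ be a parabolic subgroup of $G$, let $\X_M$ be the semisimple building of $M$, and let $\sigma$ be a smooth $R$-representation of $M$. At every level $e\geq0$ there are natural isomorphisms of $G$-representations
\[
H_i\big(\X,\underline{\Ind_P^G\sigma}\big)\;\cong\;\Ind_P^G H_i(\X_M,\underline\sigma)\qquad(i\geq 0),
\]
compatible with the augmentations for $i=0$. Hence $\Ind_P^G\sigma$ is resolved at level $e$ if and only if $\sigma$ is.
\end{theorem}

If $P$ is minimal, then $\X_M$ is a point, to which is attached a single group $Z_e$. So a principal series $\Ind_P^G\sigma$ is resolved at level $e$ exactly when $Z_e$ acts trivially on $\sigma$. The theorem of \cite{Oll} is the case of a character, with $G={\rm GL}_n(\Corps)$ and $e=0$. We prove Theorem \ref{theoA} in Section \ref{sec:ind}, where we also show that parabolic induction preserves finite presentation. The proof combines the geodesic flow on $\X$ with a \v Cech resolution. The use of such a resolution to reduce exactness to a question about subcomplexes of $\X$ is due to Schneider and Stuhler (\cite[\S6]{SS1}, \cite[II.3]{SS}).

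\medskip

Being resolved does not formally pass to subquotients, so these need a separate argument. The basic case is that of the generalized Steinberg representations.

\begin{theorem}\label{theoB}
Let $Q$ be a parabolic subgroup of $G$. Over any ring $R$, the representation $\Ind_Q^GR/\sum_{Q'\supsetneq Q}\Ind_{Q'}^GR$ is resolved at every level. Its $U_F$-invariants form a free $R$-module of finite rank, equal to the image of $(\Ind_Q^GR)^{U_F}$.
\end{theorem}

Finite resolutions over $\Z$ by compactly induced representations were known for the Steinberg representation (\cite{BS}), and for all $Q$ when $G$ is split of type $A$ (\cite[\S6]{SS1}; see \cite[\S2.2]{Geh}). The Iwahori invariants were determined by Grosse-Kl\"onne \cite{GK} and Ly \cite{Ly}. Theorem \ref{theoB} is proved in Section \ref{sec:st}. In Section \ref{sec:irr} we combine it with the classification of \cite{AHHV} to obtain the following.

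\begin{theorem}\label{theoC}
Let $\kk$ be an algebraically closed field of characteristic $p$, and let $\sigma$ be an irreducible admissible supercuspidal $\kk$-representation of $M$. At any given level, the following are equivalent:
\begin{itemize}
\item[i.] $\sigma$ is resolved;
\item[ii.] some irreducible subquotient of $\Ind_P^G\sigma$ is resolved;
\item[iii.] every subquotient of $\Ind_P^G\sigma$ is resolved.
\end{itemize}
If $P$ is minimal, these conditions hold for every irreducible admissible $\sigma$ and at every level.
\end{theorem}

It is natural to ask whether the subquotients of principal series are the only irreducible admissible $\kk$-representations that are resolved. Theorem \ref{theoC} reduces this question to supercuspidal representations. For ${\rm GL}_2(\Corps)$ with $\Corps\neq\Q_p$, these are not even finitely presented, by results of Hu \cite{Hu} in equal characteristic, Schraen \cite{Sch} for quadratic extensions of $\Q_p$, and Wu \cite{Wu} for all finite extensions. In Section \ref{sec:cusp} we extend the theorem of Schraen and Wu to all groups of rank one.

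\begin{theorem}\label{theoD}
Suppose that $\Corps$ is a finite extension of $\Q_p$, that $d=1$, and that the unipotent radical of a minimal parabolic subgroup has dimension at least $2$ over $\Q_p$. (The last condition is automatic if $\Corps\neq\Q_p$.) For an irreducible admissible $\kk$-representation $V$ of $G$, the following are equivalent:
\begin{itemize}
\item[i.] $V$ is a subquotient of a principal series;
\item[ii.] $V$ is resolved at every level;
\item[iii.] $V$ is resolved at some level;
\item[iv.] $V$ is finitely presented.
\end{itemize}
\end{theorem}

The answer to the question is negative in general: ${\rm GL}_2(\Q_3)$ has a supercuspidal representation which is resolved at level $0$ (Proposition \ref{prop:Q3}). We do not decide whether a supercuspidal representation of a group of rank at least two can be resolved.

\section{Notations and preliminaries}

\subsection{} We fix a maximal split torus $S$ of $G$, with centralizer $Z$, finite Weyl group $W$ and apartment $\Ap\subset\X$. We also fix a minimal parabolic subgroup $B\supset Z$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the set of nondivisible roots, $\Delta$ the set of simple roots, and $N_\alpha$ the root subgroup of a root $\alpha$. To $J\subset\Delta$ correspond the subgroup $W_J\subset W$, the standard parabolic subgroup $P_J=M_JN_J$, and the opposite unipotent radical $N_J^-$. It is enough to prove the theorems for standard parabolic subgroups.

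All representations are smooth. The group $G$ acts by right translation on the space $\Ind_P^G\sigma$ of smooth functions $f\colon G\to\sigma$ such that $f(\gamma g)=\gamma f(g)$ for $\gamma\in P$. Since $G\to P\backslash G$ has a continuous section, $\Ind_P^G$ is exact and faithful on smooth $R$-representations of $P$.

\subsection{}\label{groups} Normalize the valuation by ${\rm val}(\Corps^\times)=\Z$ and take a special vertex as origin of $\Ap$. Let $(N_{\alpha,r})_{r\in\mathbb R}$ be the corresponding filtration of $N_\alpha$, so that $N_{\alpha,r}$ fixes the half-apartment $\alpha+r\geq0$. We fix $e\geq 0$ and write $U_x=U_F=U_F^{(e)}$ for $x$ in the facet $F$. We write $F'\leq F$ if $F'\subset\overline F$. The following properties are in \cite[I.2]{SS}.

The group $U_F$ fixes $\overline F$ pointwise. We have $gU_Fg^{-1}=U_{gF}$, and $U_{F'}\subset U_F$ if $F'\leq F$. As $e$ grows, the $U_F^{(e)}$ decrease and form a basis of neighborhoods of $1$. For $x\in\Ap$, multiplication is a bijection
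\begin{equation}\label{product}
\prod_{\alpha\in\Phi^-}(U_x\cap N_\alpha)\times Z_e\times\prod_{\alpha\in\Phi^+}(U_x\cap N_\alpha)\longrightarrow U_x,
\end{equation}
for any order of the factors in the two products, and the same holds for any other system of positive roots. Here $Z_e$ is a normal pro-$p$ subgroup of $Z$ independent of $x$, and
\begin{equation}\label{rootpart}
U_x\cap N_\alpha=N_{\alpha,(e-\alpha(x))+}\,N_{2\alpha,(e-2\alpha(x))+},
\end{equation}
the last factor being omitted if $2\alpha$ is not a root. For a Levi subgroup $M\supset Z$, the groups $U^M_E$ attached to the facets $E$ of $\X_M$ are formed with the same $Z_e$.

\subsection{}\label{coeff} A coefficient system $\Ff$ on $\X$ consists of modules $\Ff_F$ and transitive maps $\Ff_F\to\Ff_{F'}$ for $F'\leq F$. We denote by $C_\bullet(\X,\Ff)$ the complex of finitely supported oriented chains (\cite[II.1]{SS}). If $\Sigma$ is a subcomplex, $C_\bullet(\X,\Sigma;\Ff)$ is the quotient by the chains supported on $\Sigma$. For an abelian group $A$, let $A_\Sigma$ be the system which is constant equal to $A$ on $\Sigma$ and zero elsewhere. Its homology is the singular homology $H_*(\Sigma,A)$.

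\begin{lemma}\label{devissage}
Let $\Theta$ be an exact functor, commuting with direct sums, from coefficient systems of abelian groups on $\X$ to complexes. If $\Theta(A_{\overline F})$ is acyclic for all $A$ and all facets $F$, then $\Theta(\Ff)$ is acyclic for all $\Ff$.
\end{lemma}

\begin{proof}
Suppose that $\Ff$ is supported in dimension $\leq i$. The kernel and cokernel of the natural map $\bigoplus_{\dim F=i}(\Ff_F)_{\overline F}\to\Ff$ are supported in dimension $<i$. The lemma follows by induction on $i$.
\end{proof}

We also use the barycentric complex, with terms $C_i^{sd}(\X,\Ff)=\bigoplus_{F_0<\dots<F_i}\Ff_{F_i}$. Subdivision is a natural map $C_\bullet(\X,\Ff)\to C^{sd}_\bullet(\X,\Ff)$, compatible with automorphisms of $\X$. Lemma \ref{devissage}, applied to its cone, shows that it is a quasi-isomorphism.

\subsection{}\label{fp} Over a field, we call a representation of $G$ \emph{finitely presented} if it is the cokernel of a map between finite direct sums of compactly induced representations $\ind_{G_x}^G\lambda$. Here $G_x$ is the stabilizer of a vertex $x$ and $\lambda$ is smooth and finite dimensional. Let $\Ff$ be a $G$-equivariant system of finite dimensional spaces, with smooth actions of the stabilizers. Then $C_0(\X,\Ff)$ is such a direct sum and $C_1(\X,\Ff)$ is a quotient of one, so $H_0(\X,\Ff)$ is finitely presented. In particular, a resolved admissible representation is finitely presented.

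\section{Parabolic induction of coefficient systems}\label{sec:ind}

Let $P=MN$ be a proper standard parabolic subgroup, with opposite $MN^-$. Let $Y$ be the profinite set $P\backslash G$, with base point $o$.

\subsection{} Choose a unit vector $v$ in $\Ap$ on which the roots of $M$ vanish and the roots of $N$ are positive. It defines a point $\xi$ at infinity of the CAT(0) space $\X$, and $P$ fixes $\xi$. For $t\geq0$, let $\varphi_t(x)$ be the point at distance $t$ from $x$ on the ray $[x,\xi)$. The map $(t,x)\mapsto\varphi_t(x)$ is continuous, each $\varphi_t$ commutes with $P$, and $\varphi_t(x)=x+tv$ for $x\in\Ap$.

\begin{lemma}\label{flow}
Let $\Sigma'\subset\Sigma$ be subcomplexes of $\X$ stable under all the $\varphi_t$. Suppose that each closed facet of $\Sigma$ is sent into $\Sigma'$ by some $\varphi_t$. Then $H_*(\Sigma,\Sigma';A)=0$ for every abelian group $A$.
\end{lemma}

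\begin{proof}
Each $\varphi_t$ is homotopic to the identity as a map of pairs. A singular chain is supported on finitely many closed facets, so $\varphi_t$ sends it into $\Sigma'$ for large $t$.
\end{proof}

By the Iwasawa decomposition, every closed facet lies in $\gamma\Ap$ for some $\gamma\in P$. The subset $M\Ap$ is $M$-equivariantly a product $\X_M\times\mathfrak a$, where $\mathfrak a$ is a Euclidean space containing $v$ on which $M$ acts by translations (\cite[7.6]{BT}). An element of $N$ fixes $\varphi_t(\Omega)$ pointwise if $\Omega\subset M\Ap$ is compact and $t$ is large. Thus, for any $x\in\X$ and large $t$, the point $\varphi_t(x)$ lies in $M\Ap$ and its component in $\X_M$ does not depend on $t$. We call this component $\pr(x)$.

The map $\pr\colon\X\to\X_M$ is $P$-equivariant, with $N$ acting trivially on $\X_M$, and $\pr\circ\varphi_t=\pr$. On $\Ap$ it is the affine projection onto the apartment of $M$, and the preimage of a wall is a wall. Therefore $\pr$ sends each facet $F$ into a facet, denoted by $\pr(F)$, and it preserves the relation $\leq$. Moreover
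\begin{equation}\label{levi}
\text{the image of $P\cap U_F$ in $M$ is $U^M_{\pr(F)}$.}
\end{equation}
For $F\subset\Ap$ this follows from \eqref{product} and \eqref{rootpart}, and the general case follows by conjugating by $P$.

For a coefficient system $\Ff$ on $\X_M$, let $\pr^*\Ff$ be the system $F\mapsto\Ff_{\pr(F)}$ on $\X$.

\begin{lemma}\label{pullback}
There are natural isomorphisms $H_i(\X,\pr^*\Ff)\cong H_i(\X_M,\Ff)$. They are $P$-equivariant if $\Ff$ is $M$-equivariant.
\end{lemma}

\begin{proof}
Sending a flag of facets to its image, or to $0$ if the image has a repetition, defines a natural equivariant map $C^{sd}_\bullet(\X,\pr^*\Ff)\to C^{sd}_\bullet(\X_M,\Ff)$. We show that it is a quasi-isomorphism. By Lemma \ref{devissage} we may take $\Ff=A_{\overline E}$, and we must show that $\pr^{-1}(\overline E)$ has the homology of a point. This subcomplex contains $\overline E\times\mathfrak a$, a nonempty convex subcomplex of an apartment, and Lemma \ref{flow} applies to the pair.
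\end{proof}

\begin{lemma}\label{relative}
Let $y_1,\dots,y_m\in Y$ with $y_1\neq o$. Let $\Sigma$ be the set of $x\in\X$ such that the orbit $oU_x$ does not contain all the $y_j$. Then $\Sigma$ is a subcomplex, and $C_\bullet(\X,\Sigma;\pr^*\Ff)$ is acyclic for every coefficient system $\Ff$ on $\X_M$.
\end{lemma}

\begin{proof}
The first claim follows from $U_{F'}\subset U_F$ for $F'\leq F$. For $x\in\Ap$ and $\gamma\in P$, \eqref{product} gives
\[
oU_{\varphi_t(\gamma x)}=o\,(U_{x+tv}\cap N^-)\,\gamma^{-1}.
\]
By \eqref{rootpart}, these sets decrease as $t$ grows. They shrink to $\{o\}$, uniformly for $x$ in a compact subset of $\Ap$. So $\Sigma$ is stable under the flow, and every closed facet is eventually sent into $\Sigma$. For a facet $E$ of $\X_M$, Lemma \ref{flow} therefore gives
\[
H_*\big(\pr^{-1}(\overline E),\,\Sigma\cap\pr^{-1}(\overline E);\,A\big)=0.
\]
This is the second claim for $\Ff=A_{\overline E}$. We conclude by Lemma \ref{devissage}.
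\end{proof}

\subsection{} Let $\Ff$ be an $M$-equivariant coefficient system of $R$-modules on $\X_M$. Suppose that it has \emph{level $e$}, meaning that $U_E^M$ acts trivially on $\Ff_E$ for all $E$. For a facet $F$ of $\X$, let $\mathcal I(\Ff)_F$ be the module of functions $f$ on $G$ such that
\begin{equation}\label{defI}
f(g)\in\Ff_{\pr(gF)},\qquad f(\gamma gu)=\gamma f(g)\qquad(\gamma\in P,\ g\in G,\ u\in U_F).
\end{equation}
The transition maps of $\Ff$, applied pointwise, and the right translations make $\mathcal I(\Ff)$ a $G$-equivariant coefficient system of level $e$. For an orbit $O\in Y/U_F$, let $\mathcal I_{F,O}$ be the submodule of functions supported above $O$. By \eqref{levi},
\begin{equation}\label{mackey}
\mathcal I(\Ff)_F=\bigoplus_{O\in Y/U_F}\mathcal I_{F,O},\qquad\mathcal I_{F,O}\xrightarrow{\ \sim\ }\Ff_{\pr(gF)}\quad\text{if }og\in O,
\end{equation}
where the isomorphism is evaluation at $g$. Again by \eqref{levi}, a representation $\sigma$ of $M$ satisfies
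\begin{equation}\label{Isigma}
\mathcal I(\underline\sigma)=\underline{\Ind_P^G\sigma}.
\end{equation}

\begin{prop}\label{prop:ind}
There are natural $G$-equivariant isomorphisms
\[
H_i(\X,\mathcal I(\Ff))\cong\Ind_P^GH_i(\X_M,\Ff).
\]
\end{prop}

\begin{proof}
For $m\geq0$, set $\Ee^m_F=\bigoplus_{O\in Y/U_F}\Ee^m_{F,O}$, where $\Ee^m_{F,O}$ is the module of locally constant functions $O^{m+1}\to\mathcal I_{F,O}$ which vanish at $(y_0,\dots,y_m)$ whenever two consecutive entries are equal. If $F'\leq F$, each $U_{F'}$-orbit $O'$ lies in a unique $U_F$-orbit $O$. Restriction to $O'^{\,m+1}$, followed by the map $\mathcal I_{F,O}\to\mathcal I_{F',O'}$, makes $\Ee^m$ a coefficient system.

The inclusion of the constant functions on each orbit and the \v Cech differentials
\[
(\delta\phi)(y_0,\dots,y_{m+1})=\sum_j(-1)^j\phi(y_0,\dots,\widehat{y_j},\dots,y_{m+1})
\]
give a complex of coefficient systems
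\begin{equation}\label{cech}
0\longrightarrow\mathcal I(\Ff)\longrightarrow\Ee^0\longrightarrow\Ee^1\longrightarrow\cdots.
\end{equation}
It is exact: on the summand indexed by $(F,O)$, inserting a fixed point of $O$ as first variable is a contracting homotopy.

\begin{fact}\label{f1}
There is a $G$-equivariant isomorphism $C_\bullet(\X,\Ee^0)\cong\Ind_P^GC_\bullet(\X,\pr^*\Ff)$.
\end{fact}

\begin{fact}\label{f2}
For $m\geq1$, the complex $C_\bullet(\X,\Ee^m)$ is acyclic.
\end{fact}

Assume the facts, and let $\mathcal K^m$ be the kernel of $\Ee^m\to\Ee^{m+1}$. By Fact \ref{f2} and the exactness of \eqref{cech}, we have $H_i(\X,\mathcal K^m)\cong H_{i+1}(\X,\mathcal K^{m+1})$ for $m\geq1$. As $\X$ is finite dimensional, all the homology of $\mathcal K^1$ vanishes. So the $G$-equivariant map $\mathcal I(\Ff)\to\Ee^0$ is an isomorphism on homology. The proposition now follows from Fact \ref{f1}, the exactness of $\Ind_P^G$ and Lemma \ref{pullback}.

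\medskip\noindent\emph{Proof of Fact \ref{f1}.} To $\phi\in\Ee^0_F$ attach the function $\psi(g)=\phi(og)(g)$. By \eqref{mackey}, this identifies $\Ee^0_F$ with the module of functions $\psi$ satisfying \eqref{defI} for $u$ in some open subgroup of $U_F$. Given such a $\psi$ and an orientation of $F$, consider the function sending $g$ to the chain with coefficient $\psi(g)$ on the oriented facet $gF$. It belongs to $\Ind_P^GC_\bullet(\X,\pr^*\Ff)$, and we obtain a $G$-equivariant map of complexes.

Conversely, given $\Psi$ in the induced representation, let $\psi_F(g)$ be the coefficient of $gF$ in $\Psi(g)$. Choose a compact set $\Omega$ with $G=P\Omega$. The function $\Psi$ takes finitely many values on $\Omega$, and each facet has finitely many translates under $\Omega^{-1}$. Hence $\psi_F=0$ for almost all $F$, and $\Psi\mapsto(\psi_F)_F$ is the inverse map.

\medskip\noindent\emph{Proof of Fact \ref{f2}.} Extend the elements of $\Ee^m_F$ by zero to $Y^{m+1}$. Then $C_\bullet(\X,\Ee^m)$ is a complex of modules over the ring $C^\infty(Y^{m+1},\Z)$. For such a module $L$ and a point $y\in Y^{m+1}$, let $L_y=\varinjlim_\Omega1_\Omega L$, where $\Omega$ runs over the compact open neighborhoods of $y$. This functor is exact and commutes with direct sums. By compactness, $L=0$ if $L_y=0$ for all $y$. So we may check acyclicity after passing to the stalk at $y=(y_0,\dots,y_m)$.

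The stalk is zero if two consecutive entries of $y$ are equal. Otherwise write $y_0=og$. By \eqref{mackey}, $(\Ee^m_F)_y$ is $\Ff_{\pr(gF)}$ if all the $y_jg^{-1}$ lie in $oU_{gF}$, and it is zero if not. After translation by $g$, the stalk complex is thus $C_\bullet(\X,\Sigma;\pr^*\Ff)$, where $\Sigma$ is the subcomplex attached in Lemma \ref{relative} to $y_1g^{-1},\dots,y_mg^{-1}$. Since $y_1g^{-1}\neq o$, it is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoA}]
Combine \eqref{Isigma} and Proposition \ref{prop:ind}. In degree $0$, the class of $f\in(\Ind_P^G\sigma)^{U_x}$ at a vertex $x$ is sent to the function whose value at $g$ is the class of $f(g)$ at $\pr(gx)$. This gives the compatibility with the augmentations. The last assertion holds because $\Ind_P^G$ is exact and faithful.
\end{proof}

\begin{coro}
Over any field, if $\sigma$ is finitely presented, then so is $\Ind_P^G\sigma$.
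\end{coro}

\begin{proof}
The cokernel of a map between finitely presented representations is finitely presented. By exactness we may therefore suppose that $\sigma=\ind_{M_x}^M\lambda$ as in \S\ref{fp}. Then $\sigma=H_0(\X_M,\Ff)$, where $\Ff$ is supported on the orbit of the vertex $x$ and $\Ff_x=\lambda$. This system has level $e$ for large $e$. By Proposition \ref{prop:ind}, $\Ind_P^G\sigma=H_0(\X,\mathcal I(\Ff))$, and the spaces $\mathcal I(\Ff)_F$ are finite dimensional by \eqref{mackey}.
\end{proof}

\section{Generalized Steinberg representations over a ring}\label{sec:st}

For an $R$-module $A$ and $J\subset\Delta$, we set
\[
\Cc_J(A)=C^\infty(P_J\backslash G,A),\qquad\St_J(A)=\Cc_J(A)\Big/\sum_{J'\supsetneq J}\Cc_{J'}(A).
\]
We omit $A$ when $A=R=\Z$, so that $\St_J(A)=A\otimes_\Z\St_J$. Let $G_J$ be the normal subgroup of $G$ generated by $N_J$. It contains $N_J^-$ (\cite[II.5]{AHHV}). The main point of this section is the following decomposition, whose summands are not required to be stable under any subgroup of $G$.

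\begin{prop}\label{prop:dec}
Let $F$ be a facet and $U=U_F$. There are submodules $D_J(A)\subset\Cc_J(A)$, for $J\subset\Delta$, with the following properties.
\begin{itemize}
\item[i.] $\Cc_J(A)=\bigoplus_{J'\supset J}D_{J'}(A)$, and the components of a $U$-invariant function are $U$-invariant.
\item[ii.] If the image in $\St_J(A)$ of $f\in D_J(A)$ is fixed by $U\cap G_J$, then $f$ is $U$-invariant.
\end{itemize}
Moreover $D_J(A)\neq0$ if $A\neq0$.
\end{prop}

\subsection{} We may suppose that $F\subset\Ap$. Choose a chamber $C\geq F$ in $\Ap$, and let $I=U_C^{(0)}$ be the associated pro-$p$ Iwahori subgroup. It contains $U$ as a normal subgroup, and $G$ is the disjoint union of the $P_JwI$ for $w\in W_J\backslash W$. For a nonempty subset $\Gamma\subset W$, set
\[
\Phi_\Gamma=\bigcap_{w\in\Gamma}w^{-1}\Phi^-,\qquad I_\Gamma=I\cap\bigcap_{w\in\Gamma}w^{-1}N_\emptyset^-w=\prod_{\alpha\in\Phi_\Gamma}(I\cap N_\alpha).
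\]
The product can be taken in any order.

For a coset $c=W_Jw$, we have $I_c=I\cap w^{-1}N_J^-w$ and $I=(I\cap w^{-1}P_Jw)\,I_c$. Let $r_c\colon I\to I_c$ be the projection onto the second factor. It is continuous, it is the identity on $I_c$, and
\begin{equation}\label{retract}
r_c(I_\Gamma)\subset I_{\Gamma\cup c},\qquad r_c(gU)\subset r_c(g)U\quad(g\in I).
\end{equation}
For the first inclusion, order the product defining $I_\Gamma$ so that the roots in $\Phi_c$ come last. For the second, write $g=\gamma n$ with $n=r_c(g)$, and let $u\in U$. By \eqref{product}, $nun^{-1}=\gamma'n'$ with $\gamma'\in U\cap w^{-1}P_Jw$ and $n'\in U\cap I_c$. Then $r_c(gu)=n'n\in nU$.

Let $r_\Gamma$ be the composite, in some fixed order, of the maps $r_{\{w\}}$ for $w\in\Gamma$. By \eqref{retract}, it is a retraction of $I$ onto $I_\Gamma$ which sends $I_{\Gamma'}$ into $I_{\Gamma'\cup\Gamma}$ and $gU$ into $r_\Gamma(g)U$.

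\subsection{} We call $\Gamma$ \emph{convex} if it is nonempty and contains every $w$ such that $\Phi_\Gamma\subset w^{-1}\Phi^-$. Singletons are convex. Every nonempty $\Gamma$ lies in a convex set with the same group $I_\Gamma$. For each convex $\Gamma$, choose $w_\Gamma\in\Gamma$. For $w\in W$, put $\ell_\Gamma(w)=\ell(ww_\Gamma^{-1})$ and
\[
J_\Gamma(w)=\{\alpha\in\Delta:\ \ell_\Gamma(s_\alpha w)<\ell_\Gamma(w)\}.
\]
Let $b_{\Gamma,w}\colon W\to\Z$ be the characteristic function of the coset $W_{J_\Gamma(w)}w$. The next lemma is a form of the usual shelling of the Coxeter complex (\cite{Bj}).

\begin{lemma}\label{basis}
The $b_{\Gamma,w}$ with $J_\Gamma(w)\supset J$ form a basis of the functions $W_J\backslash W\to\Z$. Those for which moreover $w\in\Gamma$ form a basis of the functions on $W_J\backslash W$ supported in $\Gamma$.
\end{lemma}

\begin{proof}
Each coset in $W_J\backslash W$ has a unique element $w$ on which $\ell_\Gamma$ is maximal, and it is characterized by $J_\Gamma(w)\supset J$. For such a $w$, the support of $b_{\Gamma,w}$ is the union of $W_Jw$ and of cosets on which the maximum of $\ell_\Gamma$ is smaller. This proves the first claim.

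The second follows in the same way once we know that $w\in\Gamma$ implies $W_{J_\Gamma(w)}w\subset\Gamma$. Let $w\in\Gamma$ and $\alpha\in J_\Gamma(w)$. The only root of $w^{-1}\Phi^-$ outside $(s_\alpha w)^{-1}\Phi^-$ is $-w^{-1}\alpha$. It is not in $w_\Gamma^{-1}\Phi^-$, hence not in $\Phi_\Gamma$, so $s_\alpha w\in\Gamma$. Every element of $W_{J_\Gamma(w)}w$ is reached from $w$ by a sequence of such steps, each decreasing $\ell_\Gamma$.
\end{proof}

\subsection{} As in the embedding of $\St_J$ constructed in \cite{GK}, we study a function $f\in\Cc_J(A)$ through the functions
\[
f[g]\colon W_J\backslash W\to A,\qquad w\mapsto f(wg)\qquad(g\in I).
\]

\begin{proof}[Proof of Proposition \ref{prop:dec}]
Order the convex sets totally, so that a set of larger cardinality always comes earlier. Let $H_\Gamma$ be the module of locally constant functions $I_\Gamma\to A$ which vanish on $I_{\Gamma'}$ for all convex $\Gamma'\supsetneq\Gamma$. Let $h\in H_\Gamma$ and $w\in\Gamma$, and put $J'=J_\Gamma(w)$ and $c=W_{J'}w\subset\Gamma$. We define $f_{\Gamma,w,h}\in\Cc_{J'}(A)$ to be the function supported in $P_{J'}wI$ whose value at $wg$, for $g\in I$, is $h(r_\Gamma r_c(g))$. By \eqref{retract} it has the following properties.
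\begin{itemize}
\item[(a)] $f_{\Gamma,w,h}[g]=h(g)\,b_{\Gamma,w}$ for $g\in I_\Gamma$.
\item[(b)] $f_{\Gamma,w,h}[g]=0$ for $g\in I_{\Gamma'}$ if $\Gamma'\not\subset\Gamma$. This applies whenever $\Gamma'$ is earlier than $\Gamma$.
\item[(c)] If $h$ is right invariant under $U\cap I_\Gamma$, then $f_{\Gamma,w,h}$ is $U$-invariant.
\end{itemize}
Let $D_J(A)$ be the span of the $f_{\Gamma,w,h}$ with $J_\Gamma(w)=J$. Taking $\Gamma=W$ shows that it is nonzero if $A$ is.

\medskip
1/ We show that each $f\in\Cc_J(A)$ can be written uniquely as
\begin{equation}\label{expansion}
f=\sum_{\Gamma}\ \sum_{w\in\Gamma,\ J_\Gamma(w)\supset J}f_{\Gamma,w,h_{\Gamma,w}}\qquad\text{with }h_{\Gamma,w}\in H_\Gamma.
\end{equation}
Suppose that such a sum is zero, and evaluate it on $I_\Gamma$ for the earliest $\Gamma$ with some $h_{\Gamma,w}\neq0$. Then (a), (b) and Lemma \ref{basis} give a contradiction. This proves uniqueness.

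For existence, suppose that $f[g]=0$ for $g\in I_{\Gamma'}$ and all $\Gamma'$ earlier than $\Gamma$. Let $g\in I_\Gamma$. If a coset $c=W_Jw$ is not contained in $\Gamma$, then $r_c(g)\in I_{\Gamma'}$ for a convex $\Gamma'\supsetneq\Gamma$, so $f(wg)=f(wr_c(g))=0$. Thus $f[g]$ is supported in $\Gamma$. By Lemma \ref{basis},
\[
f[g]=\sum_{w\in\Gamma,\ J_\Gamma(w)\supset J}h_{\Gamma,w}(g)\,b_{\Gamma,w}
\]
for unique functions $h_{\Gamma,w}$, and these lie in $H_\Gamma$. After subtracting the corresponding $f_{\Gamma,w,h_{\Gamma,w}}$, we have $f[g]=0$ on $I_\Gamma$ and on all earlier groups. At the end of this process $f$ vanishes on $wI_{\{w\}}$ for every $w$, so it is zero.

If $f$ is $U$-invariant, then at each step the $h_{\Gamma,w}$ are invariant under $U\cap I_\Gamma$, and by (c) the functions we subtract are $U$-invariant. This proves i.

\medskip
2/ Let $f$ be as in ii, so that only terms with $J_\Gamma(w)=J$ occur in \eqref{expansion}. We prove by induction on $\Gamma$ that they are $U$-invariant. After subtracting the earlier terms, which are $U$-invariant, we have
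\[
f[g]=\sum_{w\in\Gamma,\ J_\Gamma(w)=J}h_{\Gamma,w}(g)\,b_{\Gamma,w}\qquad(g\in I_\Gamma).
\]
If the sum is not empty, then $\Gamma$ contains a coset $W_Jw$, and $I_\Gamma\subset w^{-1}N_J^-w\subset G_J$. For $u\in U\cap I_\Gamma$, the function $uf-f$ therefore lies in $\sum_{J'\supsetneq J}\Cc_{J'}(A)$. So $f[gu]-f[g]$ is a combination of the $b_{\Gamma,w}$ with $w\in W$ and $J_\Gamma(w)\supsetneq J$. Since the whole family $(b_{\Gamma,w})_{w\in W}$ is a basis of the functions on $W$, we get $h_{\Gamma,w}(gu)=h_{\Gamma,w}(g)$. We conclude by (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoB}]
Consider the usual complex of $G$-representations
\begin{equation}\label{koszul}
0\to\Cc_\Delta(A)\to\cdots\to\bigoplus_{J'\supset J,\ |J'\setminus J|=1}\Cc_{J'}(A)\to\Cc_J(A)\to\St_J(A)\to0,
\end{equation}
in which the maps between the $\Cc_{J'}(A)$ are alternating sums of inclusions. Leave out the term $\St_J(A)$. By Proposition \ref{prop:dec}.i, what remains is the direct sum over $J''\supset J$ of $D_{J''}(A)$ tensored with the augmented chain complex of the simplex with vertex set $J''\setminus J$. The same description holds for its $U$-invariants, with $D_{J''}(A)$ replaced by its submodule of $U$-invariant functions. The summands with $J''\neq J$ are acyclic. The map $D_J(A)\to\St_J(A)$ is bijective, and by Proposition \ref{prop:dec}.ii it is bijective on $U$-invariant elements.

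Hence \eqref{koszul} is exact and remains exact after taking $U_F$-invariants, for every facet $F$. Now $\Cc_{J'}(A)$ is induced from a trivial representation of $M_{J'}$, which is resolved because $\X_{M_{J'}}$ is contractible. By Theorem \ref{theoA}, each $\Cc_{J'}(A)$ is resolved. It follows that $\St_J(A)$ is resolved.

Finally, $\St_J^U$ is isomorphic to a subgroup of $\Cc_J^U$, so it is free of finite rank. Since $\Cc_{J'}(A)^U=A\otimes\Cc_{J'}^U$, the exactness just proved and Proposition \ref{prop:dec}.ii give
\begin{equation}\label{basechange}
\St_J(A)^{U\cap G_J}=\St_J(A)^U=A\otimes_\Z\St_J^U.
\end{equation}
Taking $A=R$ completes the proof.
\end{proof}

\section{Resolutions for irreducible representations in characteristic $p$}\label{sec:irr}

We first treat twists of generalized Steinberg representations, still over any ring.

\begin{prop}\label{prop:twist}
Let $\Delta=\Delta_1\sqcup\Delta_2$ be a partition into orthogonal subsets. Let $\tau$ be an $R$-representation of $G$ trivial on $N_{\Delta_1}$, and let $J\supset\Delta_1$. Then
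\begin{equation}\label{twist}
(\tau\otimes_\Z\St_J)^{U_F}=\tau^{U_F}\otimes_\Z\St_J^{U_F}
\end{equation}
for every facet $F$. Moreover $\tau\otimes\St_J$ is resolved at level $e$ if and only if the restriction $\sigma$ of $\tau$ to $M_{\Delta_1}$ is.
\end{prop}

\begin{proof}
The group $G_J\subset G_{\Delta_1}$ acts trivially on $\tau$. By \eqref{basechange}, the invariants of $U_F\cap G_J$ in $\tau\otimes\St_J$ are therefore $\tau\otimes\St_J^{U_F}$. Since $\St_J^{U_F}$ is free, \eqref{twist} follows.

We have $\X=\X_1\times\X_2$, where $\X_i$ is the semisimple building of $M_{\Delta_i}$, and the projection onto $\X_i$ is the map $\pr$ attached to $P_{\Delta_i}$. Write $F=F_1\times F_2$. Both $N_{\Delta_1}$ and $N_{\Delta_1}^-$ act trivially on $\tau$, so \eqref{product} and \eqref{levi} show that $\tau^{U_F}=\underline\sigma_{F_1}$. The normal subgroup $G_{\Delta_2}$ is contained in $P_J$, so it acts trivially on $\St_J$. The same argument then gives $\St_J^{U_F}=\mathcal S_{F_2}$ for a coefficient system $\mathcal S$ on $\X_2$. Thus
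\[
C_\bullet(\X,\underline{\tau\otimes\St_J})=C_\bullet(\X_1,\underline\sigma)\otimes_\Z C_\bullet(\X_2,\mathcal S).
\]

Take $\tau=\Z$ in this formula. By Theorem \ref{theoB} and the contractibility of $\X_1$, the augmentation $C_\bullet(\X_2,\mathcal S)\to\St_J$ is a quasi-isomorphism. The group $\St_J\cong D_J(\Z)$ is nonzero, and it is free because it embeds in the free group $\Cc_J$. So the augmentation is a homotopy equivalence. For general $\tau$, the augmented complex of $\tau\otimes\St_J$ is therefore quasi-isomorphic to the augmented complex of $\sigma$ tensored with $\St_J$. One is exact if and only if the other is.
\end{proof}

From now on, representations are over an algebraically closed field $\kk$ of characteristic $p$. We recall the classification of \cite[Theorems 1 and 3, II.7, VI.3]{AHHV}. Let $\sigma$ be a supercuspidal representation of $M=M_{\Delta_1}$. There is a subset $\Delta_2\subset\Delta$ orthogonal to $\Delta_1$ with the following properties, where $P'=M'N'$ denotes $P_{\Delta_1\cup\Delta_2}$. The representation $\sigma$ extends to a representation $\tau$ of $M'$ trivial on $N_{\Delta_1}\cap M'$. The representations
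\[
V_J=\Ind_{P'}^G(\tau\otimes\St_J),\qquad\Delta_1\subset J\subset\Delta_1\cup\Delta_2,
\]
with $\St_J$ formed for $M'$, are irreducible and admissible. They are the Jordan--H\"older factors of $\Ind_P^G\sigma$, each occurring once. Every irreducible admissible representation of $G$ arises in this way.

\begin{lemma}\label{exactinv}
The functor of $U_F$-invariants is exact on short exact sequences of subquotients of $\Ind_P^G\sigma$.
\end{lemma}

\begin{proof}
For a subquotient $V$, put $\eta(V)=\sum_{V'}\dim V'^{\,U_F}-\dim V^{U_F}$, where $V'$ runs over the Jordan--H\"older factors of $V$. For an exact sequence $0\to V_1\to V\to V_2\to0$, we have
\[
\eta(V)=\eta(V_1)+\eta(V_2)+\dim{\rm coker}(V^{U_F}\to V_2^{U_F}).
\]
So $\eta\geq0$, and it suffices to show that $\eta(\Ind_P^G\sigma)\leq0$.

We have $\Ind_P^G\sigma=\Ind_{P'}^G(\tau\otimes\Cc_{\Delta_1})$, with $\Cc_{\Delta_1}$ formed for $M'$. Let $U$ be the group attached to a facet of $\X_{M'}$. Proposition \ref{prop:dec} and \eqref{twist} give
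\[
\dim(\tau\otimes\Cc_{\Delta_1})^U\ \geq\ \dim\tau^U\cdot{\rm rank}\,\Cc_{\Delta_1}^U\ =\ \sum_J\dim(\tau\otimes\St_J)^U.
\]
By \eqref{mackey} and \eqref{Isigma}, it follows that $\dim(\Ind_P^G\sigma)^{U_F}\geq\sum_J\dim V_J^{U_F}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoC}]
By Theorem \ref{theoA} and Proposition \ref{prop:twist} applied to $M'$, any given $V_J$ is resolved if and only if $\sigma$ is. If all the $V_J$ are resolved, then so is every subquotient, by Lemma \ref{exactinv} and induction on the length. This proves the equivalences. If $P$ is minimal, the normal pro-$p$ subgroup $Z_e$ acts trivially on the irreducible representation $\sigma$. As $\X_Z$ is a point, $\sigma$ is resolved.
\end{proof}

\section{Supercuspidal representations in rank one}\label{sec:cusp}

\subsection{} We place ourselves under the hypotheses of Theorem \ref{theoD}. Thus $\X$ is a tree, $\Delta=\{\alpha\}$, and $B=ZN$ with $\dim_{\Q_p}N\geq2$. The implications i $\Rightarrow$ ii $\Rightarrow$ iii $\Rightarrow$ iv follow from Theorem \ref{theoC} and \S\ref{fp}. It remains to prove the following.

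\begin{prop}\label{prop:notfp}
An irreducible admissible supercuspidal representation $V$ of $G$ is not finitely presented.
\end{prop}

We study the part of $V$ carried by a half-tree, together with a Hecke operator on its cohomology. This follows the work on ${\rm GL}_2$ in \cite{Co}, \cite{Em08}, \cite{Hu}, \cite{Sch} and \cite{Wu}, and step 1/ below is the analogue of \cite[Theorem 1.3]{Hu}. Steps 2/ and 3/ take the place of the explicit computations of \cite{Sch} and \cite{Wu}.

Fix a vertex $x_0\in\Ap$ and an element $t\in S$ with ${\rm val}\,\alpha(t)\geq1$. Let $N_0$ be the stabilizer of $x_0$ in $N$, and set $N_j=t^jN_0t^{-j}$. Put $K_{-1}=N_0$ and $K_m=N\cap U_{x_0}^{(m)}$ for $m\geq0$. The $K_m$ are normal in $N_0$, and for $m\geq0$ they decrease strictly to $\{1\}$. By \eqref{rootpart},
\begin{equation}\label{contract}
tK_{m-1}t^{-1}\subset K_m\qquad(m\geq0).
\end{equation}

For a representation $L$ of the monoid $N_0t^{\mathbb N}$, let $T$ be the operator on $H^i(N_0,L)$ given by the action of $t$ followed by corestriction from $N_1$ to $N_0$. It commutes with connecting maps. In degree $0$ it is $a\mapsto\sum_{n\in N_0/N_1}nta$.

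\begin{lemma}\label{nilp}
If $V$ is supercuspidal, then $T$ is locally nilpotent on $V^{N_0}$.
\end{lemma}

\begin{proof}
Let $K=N_0U_{x_0}^{(m)}$. By \eqref{product}, $KtK$ is the disjoint union of the $ntK$ for $n\in N_0/N_1$. So $T$ preserves the finite dimensional spaces $V^K$, whose union over $m$ is $V^{N_0}$. If $T$ were not nilpotent on one of them, the ordinary part of $V$ would be a nonzero admissible representation of $Z$. The functor of ordinary parts is right adjoint, on admissible representations, to induction from the opposite parabolic subgroup (\cite{Em}, \cite{Vig16}). So $V$ would be a quotient of a principal series.
\end{proof}

\begin{lemma}\label{diagram}
If $V$ is finitely presented, there is a $G$-equivariant coefficient system of finite dimensional subspaces $\Dd_F\subset V$, with inclusions as transition maps, such that $H_0(\X,\Dd)\to V$ is bijective.
\end{lemma}

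\begin{proof}
Write $V$ as the quotient of a sum $Q$ as in \S\ref{fp} by a finitely generated subrepresentation. Then $Q=\bigoplus_yQ_y$, where $y$ runs over the vertices, $Q_y$ is finite dimensional and $gQ_y=Q_{gy}$. Choose $s$ so that the relations have generators supported within distance $s$ of $x_0$. Let $\Dd_F$ be the sum of the images of the $Q_y$ for those $y$ such that $\overline F$ lies in the closed ball of radius $s$ around $y$. The natural map $Q\to H_0(\X,\Dd)$ is surjective and kills the relations, because balls are connected. It therefore induces the inverse of $H_0(\X,\Dd)\to V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:notfp}]
Suppose that $V$ is finitely presented, and take $\Dd$ as in Lemma \ref{diagram}. Let $\xi$ be the end fixed by $B$, and let $\Sigma$ be the subtree of points $x$ such that $x_0\in[x,\xi)$. It is the $N_0$-orbit of a half-line of $\Ap$. Put $L=\sum_{F\subset\Sigma}\Dd_F\subset V$.

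The transition maps of $\Dd$ are injective. Looking at an outermost edge in the support of a chain, we see that $H_1(\Sigma,\Dd)=0$ and $H_1(\X,\Sigma;\Dd)=0$. So we have an exact sequence of representations of $N_0t^{\mathbb N}$,
\begin{equation}\label{halftree}
0\longrightarrow C_1(\Sigma,\Dd)\longrightarrow C_0(\Sigma,\Dd)\longrightarrow L\longrightarrow0.
\end{equation}
The subtrees $nt\Sigma$, for $n\in N_0/N_1$, are disjoint, and they contain all but finitely many facets of $\Sigma$. Hence the natural map
\[
\mu\colon L'=\ind_{N_1}^{N_0}(tL)=H_0(N_0t\Sigma,\Dd)\longrightarrow L
\]
has finite dimensional kernel and cokernel.

The space $L$ is infinite dimensional. Otherwise $tL=L$, and since $\X=\bigcup_jt^{-j}\Sigma$ we would have $V=L$. But a finite dimensional representation is trivial on $N$, so it is not supercuspidal.

\medskip
1/ We show that $L^{N_0}$ is finite dimensional. Let $Q_i$ be the finite dimensional space of $i$-chains supported on the facets of $\Sigma$ outside $N_0t\Sigma$. Then $C_i(\Sigma,\Dd)=\bigoplus_{j\geq0}\ind_{N_j}^{N_0}(t^jQ_i)$. By Shapiro's lemma,
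\[
H^*(N_0,C_i(\Sigma,\Dd))=\kk[T]\otimes_\kk H^*(N_0,Q_i),
\]
which is free over $\kk[T]$. By Lemma \ref{nilp}, $L^{N_0}$ is a torsion module, so the connecting map $L^{N_0}\to H^1(N_0,C_1(\Sigma,\Dd))$ of \eqref{halftree} is zero. Thus $L^{N_0}$ is a torsion quotient of $\kk[T]\otimes Q_0^{N_0}$. It is therefore finite dimensional, and $T$ is nilpotent on it.

\medskip
2/ Let $\mathcal R=C^\infty(N_0,\kk)$, with $N_0$ acting by left translation. We show that $\Hom_{N_0}(\mathcal R,L)\neq0$. For an open subgroup $K\subset N_0$, put $\rho(K)=\dim L^K/[N_0:K]$. If $K\subset K'$, then $L$ embeds, as a representation of the pro-$p$ group $K'$, in a sum of $\dim L^{K'}$ copies of $C^\infty(K',\kk)$. So $\rho(K)\leq\rho(K')<\infty$.

For large $m$ we have $K_m\subset N_1$, and then
\[
\dim L'^{\,K_m}=[N_0:N_1]\dim L^{t^{-1}K_mt}=[N_0:K_m]\,\rho(t^{-1}K_mt).
\]
Let $\kappa=\dim\ker\mu$. Since $\dim L'^{\,K_m}\leq\dim L^{K_m}+\kappa$, we deduce from \eqref{contract} that
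\[
\rho(K_{m-1})\leq\rho(t^{-1}K_mt)\leq\rho(K_m)+\frac{\kappa}{[N_0:K_m]}.
\]
If $\rho(K_m)$ tended to $0$, summing these inequalities would give $\rho(K_m)\leq\kappa/[N_0:K_m]$ for all large $m$. This would force $\dim L\leq\kappa$. Hence $\rho$ is bounded below by a positive constant.

Let $\nu=\dim_{\Q_p}N$. Choose a uniform open subgroup $K\subset N_0$ such that $\kk[[K]]$ has graded ring $\kk[X_1,\dots,X_\nu]$ (\cite{Laz}). Then $\kk[[K]]$ is a noetherian domain, and by 1/ the linear dual $L^\vee$ is a finitely generated module over it. For a nonzero $a\in\kk[[K]]$, passing to graded rings shows that the quotient of $\kk[K/K^{p^m}]$ by the left ideal generated by $a$ has dimension $O(p^{m(\nu-1)})$. If $L^\vee$ were torsion, $\rho(K^{p^m})$ would therefore tend to $0$. So $L^\vee$ is not torsion, and it has a nonzero map to $\kk[[K]]$. Dually,
\[
\Hom_{N_0}(\mathcal R,L)=\Hom_K(C^\infty(K,\kk),L)\neq0.
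\]

\medskip
3/ We show that $\Hom_{N_0}(\mathcal R,L)=0$, which is a contradiction. Let $\Lambda=\kk[[N_0]]$. Since $N_0$ is a compact $p$-adic Lie group of dimension $\nu$, we have $\Ext^i_\Lambda(\kk,\Lambda)=0$ for $i<\nu$, by Poincar\'e duality (\cite{Laz}). As $\nu\geq2$, it follows that $\Hom_{N_0}(\mathcal R,\lambda)=\Ext^1_{N_0}(\mathcal R,\lambda)=0$ for every finite dimensional $\lambda$. Applying this to the cokernel and the kernel of $\mu$, we see that every $f\in\Hom_{N_0}(\mathcal R,L)$ lifts through $\mu$. By Frobenius reciprocity, there is $f_1\in\Hom_{N_1}(\mathcal R,tL)$ such that
\begin{equation}\label{lift}
f(\phi)=\sum_{n\in N_0/N_1}n\,f_1(n^{-1}\phi)\qquad(\phi\in\mathcal R).
\end{equation}

For $m\geq-1$, let $L_m\subset L$ be the sum of the spaces $f(\mathcal R^{K_m})$ over all $f\in\Hom_{N_0}(\mathcal R,L)$. As a representation of $N_1$, the space $\mathcal R$ is a finite sum of copies of $C^\infty(N_1,\kk)$. Transport of structure by $t$ therefore gives
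\begin{equation}\label{transport}
f_1\big(\mathcal R^{tK_mt^{-1}}\big)\subset tL_m.
\end{equation}
For constant $\phi$, \eqref{lift} and \eqref{transport} give $L_{-1}\subset T(L_{-1})$. Since $T$ is nilpotent on $L^{N_0}$, we get $L_{-1}=0$. Suppose that $L_{m-1}=0$, and let $\phi\in\mathcal R^{K_m}$. As $K_m$ is normal, \eqref{contract} shows that every $n^{-1}\phi$ is fixed by $tK_{m-1}t^{-1}$. So $f(\phi)=0$ by \eqref{lift} and \eqref{transport}. By induction all the $L_m$ vanish, and every $f$ is zero.
\end{proof}

\subsection{} The condition on $\dim_{\Q_p}N$ cannot be removed from the equivalence of i and iii in Theorem \ref{theoD}.

\begin{prop}\label{prop:Q3}
Let $p=3$, and let $V$ be an irreducible supersingular representation of ${\rm GL}_2(\Q_3)$ containing the weight $\lambda={\rm Sym}^1\kk^2$. Then $V$ is resolved at level $0$.
\end{prop}

\begin{proof}
Let $x$ be the vertex fixed by ${\rm GL}_2(\Z_3)$ and let $C$ be an edge through $x$. At level $0$, the group $U_x$ is the first congruence subgroup and $U_C$ is a pro-$p$ Iwahori subgroup. By \cite{Br}, the space $V^{U_C}$ has dimension $2$ and generates the ${\rm GL}_2(\Z_3)$-socle of $V$, which is $\lambda\oplus\lambda'$ with $\lambda'=\lambda\otimes\det$. By \cite[\S10]{BP}, $V$ is the $0$-homology of the equivariant system given by the inclusion $V^{U_C}\subset\lambda\oplus\lambda'$. Its first homology vanishes because the transition maps are injective. So it suffices to prove that $V^{U_x}=\lambda\oplus\lambda'$.

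This is a case of the computations of invariants in \cite{BP} and \cite{Mo}, and it can be seen directly. The only simple ${\rm GL}_2(\mathbb F_3)$-modules on which $-1$ acts by $-1$ are $\lambda$ and $\lambda'$. They have no self-extensions. The nonsplit extension of one by the other is a principal series of ${\rm GL}_2(\mathbb F_3)$, whose unipotent invariants have dimension $2$. If $V^{U_x}$ were larger than its socle, it would contain the direct sum of such a principal series and a simple module. This would give $\dim V^{U_C}\geq3$.
\end{proof}

\begin{thebibliography}{AHHV}

\bibitem[AHHV]{AHHV} N. Abe, G. Henniart, F. Herzig, M.-F. Vign\'eras, \emph{A classification of irreducible admissible mod $p$ representations of $p$-adic reductive groups}, J. Amer. Math. Soc. 30 (2017); arXiv:1412.0737.

\bibitem[Bj]{Bj} A. Bj\"orner, \emph{Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings}, Adv. Math. 52 (1984).

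\bibitem[BS]{BS} A. Borel, J.-P. Serre, \emph{Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology 15 (1976).

\bibitem[Br]{Br} C. Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de ${\rm GL}_2(\Q_p)$, I}, Compositio Math. 138 (2003).

\bibitem[BP]{BP} C. Breuil, V. Pa\v sk\=unas, \emph{Towards a modulo $p$ Langlands correspondence for ${\rm GL}_2$}, Mem. Amer. Math. Soc. 216 (2012).

\bibitem[BT]{BT} F. Bruhat, J. Tits, \emph{Groupes r\'eductifs sur un corps local, I}, Publ. Math. IH\'ES 41 (1972).

\bibitem[Co]{Co} P. Colmez, \emph{Repr\'esentations de ${\rm GL}_2(\Q_p)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque 330 (2010).

\bibitem[Em1]{Em08} M. Emerton, \emph{On a class of coherent rings, with applications to the smooth representation theory of ${\rm GL}_2(\Q_p)$ in characteristic $p$}, preprint (2008).

\bibitem[Em2]{Em} M. Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups, I}, Ast\'erisque 331 (2010).

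\bibitem[Ge]{Geh} L. Gehrmann, \emph{Automorphic $\mathcal L$-invariants for reductive groups}, arXiv:1912.05209.

\bibitem[GK]{GK} E. Grosse-Kl\"onne, \emph{On special representations of $p$-adic reductive groups}, Duke Math. J. 163 (2014).

\bibitem[Hu]{Hu} Y. Hu, \emph{Diagrammes canoniques et repr\'esentations modulo $p$ de ${\rm GL}_2(F)$}, J. Inst. Math. Jussieu 11 (2012).

\bibitem[Ko]{Koh} J. Kohlhaase, \emph{Coefficient systems on the Bruhat--Tits building and pro-$p$ Iwahori--Hecke modules}, arXiv:1802.10502.

\bibitem[La]{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).

\bibitem[Ly]{Ly} T. Ly, \emph{Repr\'esentations de Steinberg modulo $p$ pour un groupe r\'eductif sur un corps local}, Pacific J. Math. 277 (2015).

\bibitem[MS]{MS} R. Meyer, M. Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. reine angew. Math. 647 (2010).

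\bibitem[Mo]{Mo} S. Morra, \emph{Invariant elements for $p$-modular representations of ${\rm GL}_2(\Q_p)$}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[Ol]{Oll} R. Ollivier, \emph{Resolutions for principal series representations of $p$-adic ${\rm GL}_n$}, arXiv:1408.3679.

\bibitem[OS]{OS} R. Ollivier, P. Schneider, \emph{Pro-$p$ Iwahori--Hecke algebras are Gorenstein}, J. Inst. Math. Jussieu 13 (2014).

\bibitem[SS1]{SS1} P. Schneider, U. Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent. Math. 105 (1991).

\bibitem[SS2]{SS} P. Schneider, U. Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES 85 (1997).

\bibitem[Sc]{Sch} B. Schraen, \emph{Sur la pr\'esentation des repr\'esentations supersinguli\`eres de ${\rm GL}_2(F)$}, J. reine angew. Math. 704 (2015).

\bibitem[Vi1]{Vig97} M.-F. Vign\'eras, \emph{Cohomology of sheaves on the building and $R$-representations}, Invent. Math. 127 (1997).

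\bibitem[Vi2]{Vig16} M.-F. Vign\'eras, \emph{The right adjoint of the parabolic induction}, in Arbeitstagung Bonn 2013, Progr. Math. 319, Birkh\"auser (2016).

\bibitem[Wu]{Wu} Z. Wu, \emph{A note on presentations of supersingular representations of ${\rm GL}_2(F)$}, Manuscripta Math. (2021); arXiv:1911.12030.

\end{thebibliography}

\end{document}
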